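\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\title[Fully nonlinear Alt-Phillips: a short proof]{A short proof of regularity for the fully nonlinear Alt-Phillips equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $\gamma\in(1,2)$ and a convex uniformly elliptic operator $F$, we give short proofs of the theorems of Wu and Yu on nonnegative solutions to $F(D^2u)=u^{\gamma-1}$: a Harnack estimate, a $C^{2,\alpha}$ estimate, and the $C^1$ regularity of the free boundary near regular points. The argument does not classify blow-ups, and $F$ need not be homogeneous or differentiable.
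\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a domain in $\R^d$ and let $\gamma\in(1,2)$. The \textit{classical Alt-Phillips equation}
$$\Delta u=u^{\gamma-1},\qquad u\ge0\qquad\text{in }\Omega$$
describes the density of a gas that reacts inside a porous catalyst \cite{A}. Its right-hand side is not Lipschitz at $u=0$, and a nontrivial solution may vanish on an open set. This gives rise to the \textit{free boundary}
$$\Gamma(u)=\Omega\cap\partial\{u>0\},$$
from which solutions grow with the exponent
$$\beta=\frac{2}{2-\gamma}>2.$$
A point $x_0\in\Gamma(u)$ is called \textit{regular} if
\begin{equation}\label{Density}
\limsup_{r\to0}\frac{|B_r(x_0)\cap\{u=0\}|}{r^d}>0.
\end{equation}
The theory for the Laplacian goes back to Phillips \cite{P} and Alt-Phillips \cite{AP}. Building on it, Bonorino \cite{B} proved that $\Gamma(u)$ is $C^{1,\alpha}$ near regular points.

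Our subject is the \textit{fully nonlinear Alt-Phillips equation}
\begin{equation}\label{Main}
\begin{cases}
F(D^2u)=u^{\gamma-1}&\\
u\ge0&
\end{cases}\text{in }\Omega,
\end{equation}
for continuous viscosity solutions. The endpoint $\gamma=1$ is the fully nonlinear obstacle problem, treated by Lee \cite{L} and, in a more general form, by Figalli-Shahgholian \cite{FS}. For $\gamma\in(1,2)$, the basic interior results are due to Wu-Yu \cite{WY}. Later, Wang-Yu \cite{WaY} studied the contact with a fixed boundary. Zahl \cite{Z} proved that flat free boundaries are smooth when $F$ is smooth but not necessarily convex; there flatness is a hypothesis.

We give short proofs of the three main theorems of \cite{WY}. A constant is \textit{universal} if it is determined by $d$, $\gamma$ and the ellipticity constant of $F$. The first theorem is a Harnack estimate.

\begin{thm}\label{Harnack}
Let $F$ be convex and uniformly elliptic with $F(0)=0$, and let $\gamma\in(1,2)$. Every solution to \eqref{Main} in $B_R$ satisfies
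$$\sup_{B_{R/2}}u\le C\Big(\inf_{B_{R/2}}u+R^\beta\Big),$$
where $C$ is universal.
\end{thm}

The second concerns the regularity of the solution.

\begin{thm}\label{Interior}
For $F$ and $\gamma$ as above, solutions to \eqref{Main} belong to $C^{2,\alpha}_{loc}(\Omega)$. If $B_1\subset\Omega$, then
$$\|u\|_{C^{2,\alpha}(B_{1/2})}\le C(u(0)+1).$$
Both $\alpha\in(0,1)$ and $C$ are universal.
\end{thm}

The third is the main result. In \cite{WY} it carries the additional hypothesis that $F$ is homogeneous or differentiable at $0$, which we do not need.

\begin{thm}\label{FreeBoundary}
For $F$ and $\gamma$ as above, let $u$ solve \eqref{Main}. The regular points form a relatively open subset of $\Gamma(u)$, and this subset is locally a $C^1$-hypersurface.
\end{thm}

Three observations account for the shortening.

First, $u^{\gamma-1}\le u+1$. Hence $u+1$ solves a linear equation with bounded coefficients, and Theorem \ref{Harnack} is the Krylov-Safonov inequality for this function. This replaces the auxiliary Dirichlet problem and the Green's function estimate in \cite{WY}.

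Second, the supersolutions to \eqref{Main} form a convex set. Every comparison function below is an average of explicit supersolutions. We therefore need no barrier for a linearized operator, and we never differentiate the equation.

Third, we study the cone of directions in which \textit{the solution itself} increases near a regular point, instead of the shape of a blow-up. A single blow-up shows that this cone is a nonempty, open and closed subset of a half-space, so it is the whole half-space. The non-degeneracy estimate, the second blow-up and the classification of solutions with conic contact sets in \cite{WY} are no longer needed.

Several ingredients come from earlier work. The scheme of deriving monotonicity from convex blow-ups is Caffarelli's \cite{C1,C3}; see also \cite{PSU,FS}. So is the idea of enlarging a cone of monotone directions \cite{C2}. Our Lemma \ref{Convex} is \cite[Lemma 4.1]{WY}. We prove it by the same extremal argument, with an ending familiar from the obstacle problem. Lemma \ref{Monotone} is a nonlinear form of \cite[Lemma 2.2]{WY}, and its radial supersolution also appears in \cite{WaY}. The strong maximum principle is applied to an extreme direction in \cite[Lemma 4.2]{WY}, there for a conic contact set. Ros-Oton and Serra \cite{RS} obtained free boundary regularity without homogeneity or uniqueness of blow-ups in a thin obstacle problem. Finally, adding a constant to absorb a lower order term is an old device; see \cite[Chapter 8]{GT}. None of these free boundary results is invoked below. The only estimates we quote are the textbook Theorems \ref{KS} and \ref{EK}.

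Section 2 recalls these estimates and collects the comparison arguments. Theorems \ref{Harnack} and \ref{Interior} are proved in Section 3. In Section 4 we determine the monotone directions at a regular point, and in Section 5 we deduce Theorem \ref{FreeBoundary}.

\section{Preliminaries and notation}

The first subsection contains the standard facts that we quote. The second contains three lemmas on supersolutions to \eqref{Main}.

\subsection{Fully nonlinear elliptic operators}
Throughout, $F$ is a convex function on the symmetric $d\times d$ matrices with $F(0)=0$. Uniform ellipticity with constant $\Lambda\ge1$ means that
$$\Lambda^{-1}\|N\|\le F(M+N)-F(M)\le\Lambda\|N\|\qquad\text{whenever }N\ge0,$$
where $\|\cdot\|$ is the operator norm. Testing with $\pm\,\xi\otimes\xi$ shows that every subgradient $A$ of $F$ satisfies $\Lambda^{-1}I\le A\le\Lambda I$. Let $P^-(M)$ and $P^+(M)$ be the minimum and the maximum of $\tr(AM)$ over all matrices $A$ in this range. Taking subgradients at $N$ and at $M$, we get
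\begin{equation}\label{Pucci}
P^-(M-N)\le F(M)-F(N)\le P^+(M-N).
\end{equation}

We use the Krylov-Safonov estimates in the following form.

\begin{thm}\label{KS}
Let $g\in C^2(B_1)$ and $c\in C(B_1)$, with $g\ge0$ and $0\le c\le c_1$. There are $q,C>0$, depending only on $d$, $\Lambda$ and $c_1$, such that:

1) If $P^-(D^2g)\le cg$, then $\big(\int_{B_{1/2}}g^q\big)^{1/q}\le C\inf_{B_{1/2}}g$.

2) If $P^-(D^2g)\le cg\le P^+(D^2g)$, then $\sup_{B_{1/2}}g\le C\inf_{B_{1/2}}g$.
\end{thm}

These are Theorem 9.22 and Corollary 9.25 of \cite{GT} for the operator $\tr(A(x)D^2\,\cdot\,)-c$. In the first part, $A$ is a measurable matrix field that realizes $P^-(D^2g)$. In the second, it is a pointwise convex combination of the fields that realize $P^\pm(D^2g)$.

We also use the interior estimates of Evans, Krylov and Caffarelli; see \cite[Theorems 6.6, 8.1 and 8.3]{CC}.

\begin{thm}\label{EK}
Let $0<r<s$ and $p\in(0,1)$. Let $u$ be a bounded viscosity solution to $F(D^2u)=f$ in $B_s$, with $f$ bounded and continuous.

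1) We have $\|u\|_{C^1(B_r)}\le C(\|u\|_{L^\infty(B_s)}+\|f\|_{L^\infty(B_s)})$.

2) If $f\in C^{0,p}(B_s)$, then $\|u\|_{C^{2,\alpha}(B_r)}\le C(\|u\|_{L^\infty(B_s)}+\|f\|_{C^{0,p}(B_s)})$.

Here $\alpha\in(0,1)$ depends only on $d,\Lambda,p$, and $C$ only on $d,\Lambda,p,r,s$.
\end{thm}

\subsection{The fully nonlinear Alt-Phillips problem}
From now on we write
$$p=\gamma-1\in(0,1),\qquad\text{so that}\qquad \beta p=\beta-2.$$
For any vector $e\in\R^d$ we set $D_eu=e\cdot\nabla u$ and $D_{ee}u=e\cdot D^2u\,e$. A solution in all of $\R^d$ is called \textit{global}.

If $u$ solves \eqref{Main}, the first part of Theorem \ref{EK} makes $u$ locally Lipschitz. Then $u^p$ is locally $C^{0,p}$, and the second part gives $u\in C^{2,\alpha}_{loc}$. In particular, solutions are classical. Since $u\ge0$, we have $\nabla u=0$ and $D^2u\ge0$ on $\{u=0\}$.

The rescaled function $u_{y,r}$ solves \eqref{Main} with the operator $F_r$, where
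\begin{equation}\label{Scaling}
u_{y,r}(x)=r^{-\beta}u(y+rx),\qquad F_r(M)=r^{2-\beta}F(r^{\beta-2}M).
\end{equation}
Each $F_r$ satisfies our assumptions with the same $\Lambda$. By convexity and $F(0)=0$, the quantity $F_r(M)$ is nondecreasing in $r$, and it is bounded below by $P^-(M)$. Thus the limit
\begin{equation}\label{LimitOperator}
F_0(M)=\lim_{r\to0}F_r(M)
\end{equation}
exists. The operator $F_0$ satisfies our assumptions as well, and it is \textit{homogeneous}: $F_0(\lambda M)=\lambda F_0(M)$ for $\lambda>0$.

\begin{defi}
A \textit{supersolution} is a $C^2$ function $w\ge0$ with $F(D^2w)\le w^p$.
\end{defi}

\begin{lem}\label{Super}
1) Translates and convex combinations of supersolutions are supersolutions.

2) With $c_0=(d\Lambda\beta^2)^{-1/(1-p)}$, the function $c_0|x|^\beta$ is a supersolution.

3) Let $u$ be a solution and $w$ a supersolution near $\overline{B}_\rho$. If $u\le w$ on $\partial B_\rho$, then $u\le w$ in $B_\rho$.
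\end{lem}

\begin{proof}
The first part holds because $F$ is convex and $s\mapsto s^p$ is concave. For the second, \eqref{Pucci} gives
$$F\big(D^2(c_0|x|^\beta)\big)\le c_0d\Lambda\beta^2|x|^{\beta-2}=(c_0|x|^\beta)^p.$$
For the third, at a positive interior maximum of $u-w$ we would have $u^p=F(D^2u)\le F(D^2w)\le w^p<u^p$.
\end{proof}

The next lemma derives monotonicity from a strict inequality on a sphere. Such an inequality survives small $C^1$ perturbations.

\begin{lem}\label{Monotone}
Let $u$ be a solution near $\overline{B}_\rho$, and put $m=c_0(\rho/2)^\beta$. If $e\in\R^d$ and $\kappa>0$ satisfy
\begin{equation}\label{Sphere}
D_eu+\kappa(m-u)>0\quad\text{on }\partial B_\rho,
\end{equation}
then $D_eu\ge0$ in $B_{\rho/2}$.
\end{lem}

\begin{proof}
Fix $y\in B_{\rho/2}$. For small $t>0$, Lemma \ref{Super} shows that
$$w_t(x)=(1-\kappa t)\,u(x+te)+\kappa t\,c_0|x-y|^\beta$$
is a supersolution. Uniformly on $\partial B_\rho$, we have
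$$w_t-u\ge t\big(D_eu+\kappa(m-u)\big)+o(t),$$
which is positive for small $t$. By comparison, $u(y)\le w_t(y)\le u(y+te)$ for all small $t>0$. Hence $D_eu(y)\ge0$.
\end{proof}

The last lemma is a strong maximum principle for variations of a solution through supersolutions.

\begin{lem}\label{Strong}
Let $u$ be a positive solution in a connected open set $U$. Let $w_t$ be supersolutions in $U$ such that
$$g_t:=\frac{w_t-u}{t}\to g\quad\text{locally uniformly in $U$ as }t\to0^+.$$
If $g\ge0$ in $U$, then either $g>0$ in $U$ or $g\equiv0$ in $U$.
\end{lem}

\begin{proof}
By \eqref{Pucci} and the concavity of $s^p$,
$$P^-(D^2g_t)\le\frac{w_t^p-u^p}{t}\le pu^{p-1}g_t.$$
Suppose that $g(y)=0$. Take a ball $B_r(y)\Subset U$ and let $\eps_t=\sup_{B_r(y)}|g_t-g|$. In this ball $pu^{p-1}$ is bounded, and $g_t+\eps_t\ge g\ge0$ satisfies the same differential inequality as $g_t$. The first part of Theorem \ref{KS} gives
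$$\Big(\int_{B_{r/2}(y)}g^q\Big)^{1/q}\le C\big(g_t(y)+\eps_t\big)\le2C\eps_t,$$
with $q$ and $C$ independent of $t$. Thus $g=0$ near $y$. The set $\{g=0\}$ is therefore open and closed in $U$.
\end{proof}

\section{The Harnack estimate and its consequences}

We now prove the two theorems about the solution, and record the compactness that they provide.

\begin{proof}[Proof of Theorem \ref{Harnack}]
By \eqref{Scaling}, we may take $R=1$. The function $g=u+1$ satisfies
$$F(D^2g)=cg,\qquad\text{where}\quad c=\frac{u^p}{u+1}\in[0,1].$$
By \eqref{Pucci} with $N=0$, the second part of Theorem \ref{KS} applies to $g$. It gives $\sup_{B_{1/2}}(u+1)\le C\inf_{B_{1/2}}(u+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Interior}]
We saw in Section 2.2 that $u\in C^{2,\alpha}_{loc}$. For the estimate, put $H=u(0)+1$. Apply Theorem \ref{Harnack} in $B_1$, and then in the balls $B_{1/2}(y)$ with $y\in B_{1/2}$. This gives $u^p\le u+1\le CH$ in $B_{3/4}$. The first part of Theorem \ref{EK} yields $\|u\|_{C^1(B_{5/8})}\le CH$. Since $|a^p-b^p|\le|a-b|^p$ and $H\ge1$, it follows that $\|u^p\|_{C^{0,p}(B_{5/8})}\le CH$. The second part of Theorem \ref{EK} completes the proof.
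\end{proof}

\begin{cor}\label{Compact}
Let $u_k$ solve \eqref{Main} in $B_{R_k}$ for operators $G_k$ that satisfy our assumptions with the same $\Lambda$. Suppose that $R_k\to\infty$, that $u_k(0)\le1$, and that $G_k\to G$ pointwise. Then a subsequence of $u_k$ converges in $C^2_{loc}(\R^d)$ to a global solution for $G$.
\end{cor}

\begin{proof}
For each fixed $R$, Theorem \ref{Interior} applied to $R^{-\beta}u_k(Rx)$ bounds $u_k$ in $C^{2,\alpha}(B_{R/2})$, uniformly for large $k$. Hence a subsequence converges in $C^2_{loc}$. The equation passes to the limit because the $G_k$ are uniformly Lipschitz by \eqref{Pucci}.
\end{proof}

\section{Monotone directions at a regular point}

Let $u$ solve \eqref{Main}. We attach the following set of directions to each free boundary point.

\begin{defi}\label{Cone}
For $y\in\Gamma(u)$, let $K(y)$ be the set of $e\in\R^d$ such that
$$D_\xi u(x)\ge0\quad\text{for all $(x,\xi)$ in some neighborhood of $(y,e)$.}$$
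\end{defi}

The set $K(y)$ is open and invariant under positive dilations. It does not contain $0$, since otherwise $u$ would be constant near $y$. The goal of this section is to identify it at regular points.

\begin{prop}\label{HalfSpace}
If $y$ is a regular point, then there is a unit vector $\nu(y)$ such that
$$K(y)=\{e:\ e\cdot\nu(y)>0\}.$$
\end{prop}

We need one fact about global solutions.

\begin{lem}\label{Convex}
If $F$ is homogeneous, then every global solution is convex.
\end{lem}

\begin{proof}
We may assume that there is a nonzero global solution. Fix a unit vector $e$, and let $\mathcal{E}$ be the set of global solutions $v$ with $v(0)=1$. If $u$ is a global solution and $u(y)=r^\beta>0$, then $u_{y,r}\in\mathcal{E}$, because $F_r=F$. Moreover,
$$D_{ee}u_{y,r}(0)=\frac{D_{ee}u(y)}{u(y)^p}.$$
By Corollary \ref{Compact}, some $v\in\mathcal{E}$ minimizes $D_{ee}v(0)$. Call the minimum $-\ell$. Then every global solution $u$ satisfies
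$$D_{ee}u+\ell u^p\ge0\quad\text{in }\{u>0\},$$
and equality holds for $v$ at the origin. As $D^2u\ge0$ on $\{u=0\}$, it suffices to show that $\ell\le0$.

Suppose that $\ell>0$, and let $U$ be the component of $\{v>0\}$ that contains $0$. For $s,t>0$, put
$$\phi_t(s)=\big(s^{1-p}+(1-p)\ell t\big)^{\frac{1}{1-p}}.$$
The derivative $\phi_t'(s)=(\phi_t(s)/s)^p$ is positive and decreasing in $s$. Hence $D^2(\phi_t(v))\le\phi_t'(v)D^2v$ in $U$, and homogeneity gives
$$F\big(D^2(\phi_t(v))\big)\le\phi_t'(v)\,v^p=\phi_t(v)^p.$$
By Lemma \ref{Super}, the average
$$w_t(x)=\tfrac13\Big(v(x+\sqrt t\,e)+v(x-\sqrt t\,e)+\phi_t(v(x))\Big)$$
is a supersolution in $U$. Since $\partial_t\phi_t(s)=\ell s^p$ at $t=0$, we have
$$\frac{w_t-v}{t}\to\tfrac13\big(D_{ee}v+\ell v^p\big)\quad\text{locally uniformly in }U.$$
The limit is nonnegative and vanishes at $0$. By Lemma \ref{Strong}, it vanishes in $U$.

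Consider $h(s)=v(se)$. Replacing $e$ by $-e$ if necessary, we have $h'(0)\le0$. For $s\ge0$, and as long as $h$ stays positive, we have $h''=-\ell h^p<0$. So $h$ reaches zero at a finite $s$ with negative slope, which contradicts $v\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{HalfSpace}]
Write $K=K(y)$. By \eqref{Density}, there are $\delta>0$ and $r_k\to0$ such that the functions $u_k=u_{y,r_k}$ satisfy $|B_1\cap\{u_k=0\}|\ge\delta$. By Corollary \ref{Compact}, we may assume that $u_k\to u_0$ in $C^2_{loc}(\R^d)$, where $u_0$ is a global solution for the operator $F_0$ in \eqref{LimitOperator} and $u_0(0)=0$.

Lemma \ref{Convex} shows that $u_0$ is convex. Also, $u_0$ vanishes at the points that lie in infinitely many of the sets $B_1\cap\{u_k=0\}$, so $|\{u_0=0\}|\ge\delta$. Being convex, the set $\{u_0=0\}$ contains a ball.

\smallskip
\textit{Step 1: Passing between $u$ and $u_0$.} We claim that
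\begin{align}
e\in\overline{K}\quad&\Longrightarrow\quad D_eu_0\ge0\text{ in }\R^d,\label{Down}\\
D_eu_0>0\text{ on }\partial B_\rho\cap\{u_0>0\}\text{ for some }\rho>0\quad&\Longrightarrow\quad e\in K.\label{Up}
\end{align}
The first implication follows by rescaling for $e\in K$, and by continuity for $e\in\overline K$.

For the second, let $m$ be as in Lemma \ref{Monotone}. Choose $\kappa>0$ so that $\kappa u_0<D_eu_0$ on the compact set $\partial B_\rho\cap\{u_0\ge m\}$. On the rest of $\partial B_\rho$ we have $D_eu_0\ge0$ and $m-u_0>0$. Thus \eqref{Sphere} holds for $u_0$ and $e$. It then holds for $u_k$ and $\xi$, for one large $k$ and all $\xi$ near $e$. Lemma \ref{Monotone} gives $D_\xi u\ge0$ in $B_{r_k\rho/2}(y)$ for these $\xi$, so $e\in K$.

\smallskip
\textit{Step 2: $K$ is nonempty, and $\{u_0>0\}$ is connected.} Choose $e$ and $\rho$ with $\overline{B}_\rho(-e)\subset\{u_0=0\}$. For $x\in\partial B_\rho$, convexity gives
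$$D_eu_0(x)\ge u_0(x)-u_0(x-e)=u_0(x).$$
Hence $e\in K$ by \eqref{Up}.

Now let $x_1,x_2\in\{u_0>0\}$. Since $K$ is an open cone, both $te$ and $te+x_1-x_2$ lie in $K$ for large $t$. By \eqref{Down}, $u_0$ is nondecreasing along the segments from $x_1$ and from $x_2$ to the point $x_1+te$. These segments join $x_1$ to $x_2$ inside $\{u_0>0\}$.

\smallskip
\textit{Step 3: $K$ is a half-space.} If $u_0\equiv0$, the hypothesis of \eqref{Up} is vacuous, and we get $0\in K$, which is false. As $u_0(0)=0$, there is thus a point $z$ with $\nabla u_0(z)\ne0$, and necessarily $u_0(z)>0$. Put
$$\mathcal H=\{e:\ e\cdot\nabla u_0(z)>0\}.$$
Since $K$ is open, \eqref{Down} implies $K\subset\mathcal H$.

Let $e\in\overline{K}\cap\mathcal H$. Then $D_eu_0$ is nonnegative, and it is positive at $z$. Lemma \ref{Strong}, with $w_t=u_0(\cdot+te)$ and $U=\{u_0>0\}$, shows that $D_eu_0>0$ in $\{u_0>0\}$. So $e\in K$ by \eqref{Up}. Therefore $K$ is a nonempty, open and relatively closed subset of the connected set $\mathcal H$, and $K=\mathcal H$.
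\end{proof}

\section{Regularity of the free boundary}

Only elementary geometry remains. Let $y\in\Gamma(u)$ and $e\in K(y)$. By Definition \ref{Cone}, there are a ball $B$ centered at $y$ and an open cone $\mathcal{C}\ni e$ such that $D_\xi u\ge0$ in $B$ for all $\xi\in\mathcal{C}$. For every $z\in\Gamma(u)\cap B$, we then have
\begin{equation}\label{TwoCones}
u=0\ \text{ in }(z-\mathcal{C})\cap B,\qquad u>0\ \text{ in }(z+\mathcal{C})\cap B.
\end{equation}
The first statement follows from $u(z)=0$ and monotonicity. For the second, if $u$ vanished at some $x\in(z+\mathcal{C})\cap B$, it would vanish in $(x-\mathcal{C})\cap B$, which is a neighborhood of $z$. The two sets in \eqref{TwoCones} are open, so neither meets $\Gamma(u)$.

\begin{proof}[Proof of Theorem \ref{FreeBoundary}]
Let $0$ be a regular point. Using Proposition \ref{HalfSpace}, choose coordinates $x=(x',x_d)$ in which the last basis vector $e_d$ lies in $K(0)$. Take $B$ and $\mathcal{C}$ as above for $y=0$ and $e=e_d$.

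\smallskip
\textit{Step 1: Openness and the Lipschitz graph.} By the first half of \eqref{TwoCones}, every point of $\Gamma(u)\cap B$ satisfies \eqref{Density}. This proves that the regular part is relatively open.

Fix $h>0$ with $\pm he_d\in B$. For small $|x'|$, \eqref{TwoCones} with $z=0$ gives $u(x',-h)=0<u(x',h)$. The vertical segment between these two points meets $\Gamma(u)$. By \eqref{TwoCones} it does so only once, at a point $(x',f(x'))$. No two such points differ by a vector in $\mathcal{C}$, so $f$ is Lipschitz.

\smallskip
\textit{Step 2: Differentiability.} Let $y=(y',f(y'))$. This point is regular, so Proposition \ref{HalfSpace} provides the vector $\nu(y)=(\nu'(y),\nu_d(y))$. Since $e_d\in K(y)$, we have $\nu_d(y)>0$.

Let $e$ be a limit of $(z_j-y)/|z_j-y|$ for some $z_j\to y$ in $\Gamma(u)\setminus\{y\}$. By \eqref{TwoCones} at $y$, neither $e$ nor $-e$ can belong to $K(y)$. Hence $e\cdot\nu(y)=0$. This shows that $(z-y)\cdot\nu(y)=o(|z-y|)$ along $\Gamma(u)$. As $f$ is Lipschitz, it is differentiable at $y'$, with
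$$\nabla f(y')=-\nu'(y)/\nu_d(y).$$

\smallskip
\textit{Step 3: Continuity of the normal.} Suppose that $y_j\to y$ along the graph and that $\nu(y_j)\to\mu$. By Definition \ref{Cone}, each $e\in K(y)$ lies in $K(y_j)$ for large $j$. So $e\cdot\nu(y)>0$ implies $e\cdot\mu\ge0$. Since both are unit vectors, $\mu=\nu(y)$. Thus $\nu$ is continuous, and $f$ is $C^1$.
\end{proof}

\end{document}
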